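\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbf C}
\def\N{\mathbf N}
\def\Q{\mathbf Q}
\def\R{\mathbf R}
\def\Z{\mathbf Z}

\title[Cyclotomic semigroups and complete intersections]{Cyclotomic numerical semigroups, order ideals and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the numerical semigroups whose Poincar\'e series is a finite product of factors $(1-t^d)^{\pm1}$. Ciolan, Garc\'{\i}a-S\'anchez and Moree conjectured that they are all complete intersections. We do not settle the conjecture in general. We prove it when the reduced product has at most seven factors in the denominator, when the series is $1-t^b$ times the Hilbert series of a two dimensional graded complete intersection, and when all the irreducible factors of the semigroup polynomial are binary or ternary cyclotomic polynomials. In the last two cases there is no bound on the embedding dimension. The proofs split the product in two parts, in such a way that one of them agrees with the Poincar\'e series at every element lying below its own degree in the order of the semigroup.
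\end{abstract}

\maketitle

\section{Introduction}

\subsection{Poincar\'e series of numerical semigroups}

A {\em numerical semigroup} $S$ is a submonoid of $\N=\Z_{\geq0}$ with finite complement. Its Poincar\'e series and its {\em semigroup polynomial} are
\[
H_S=\sum_{s\in S}t^s \qquad\mbox{and}\qquad P_S=(1-t)H_S .
\]
For the semigroup of a plane branch, $H_S$ is the zeta function of the monodromy (see \cite{GDC}), hence it is a finite product of factors $(1-t^d)^{\pm1}$. There is such a product whenever $S$ is a {\em complete intersection}, that is, whenever the graded ring $\C[S]$ is one. These semigroups were described by Delorme \cite{Delorme}. See \cite{AGO} for their series.

A graded ring with a Hilbert series of this shape need not be a complete intersection (see \cite{Stanley}), although Borz\`{\i} and D'Al\`{\i} proved that a Koszul algebra must be (see \cite{BD}).

\subsection{The conjecture of Ciolan, Garc\'{\i}a-S\'anchez and Moree}

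The semigroup $S$ is {\em cyclotomic} if $P_S$ is a product of cyclotomic polynomials $\Phi_m$. Equivalently,
\begin{equation}\label{product}
H_S=\frac{\prod_{b\in B}(1-t^b)}{\prod_{a\in A}(1-t^a)},
\end{equation}
where $A$ and $B$ are finite families of positive integers with no common value. These families are unique. It is conjectured in \cite{CGM} that

\begin{quote}
{\em every cyclotomic numerical semigroup is a complete intersection.}
\end{quote}

That paper proves the statement in embedding dimension at most three and when $P_S$ divides $t^{pqr}-1$ for distinct primes $p,q,r$. It also checks it by computer for Frobenius number at most $70$. Borz\`{\i}, Herrera-Poyatos and Moree settled the case where $P_S$ has at most two irreducible factors \cite{BHM}. Embedding dimension four was obtained very recently, in \cite{Xing} and independently in \cite{Four}. Several families of symmetric semigroups are shown not to be cyclotomic in \cite{SS} and \cite{Zhang}.

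\subsection{Exponents and relations}

For a complete intersection, $A$ is the set of minimal generators and $B$ is the family of degrees of the minimal relations. It is not known whether this holds for every cyclotomic semigroup. Ciolan, Garc\'{\i}a-S\'anchez, Herrera-Poyatos and Moree studied this problem in \cite{CGHM}. They proved the conjecture under hypotheses on the way in which these degrees and the members of $A$ and $B$ are ordered in $S$.

One difficulty is that a relation and a syzygy of the same degree cancel each other in $H_S$ (see section \ref{example}). We make no assumption excluding such cancellations.

\subsection{Weights and degrees of complete intersections}

The families in (\ref{product}) form a {\em regular pair} in the sense of Pizzato, Sano and Tasin \cite{PST}. Yu \cite{Yu} bounds Frobenius numbers by using that the series of such a pair is supported in the monoid generated by its entries. We use the same observation, together with the functional equation of the series.

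The existence of a regular sequence with given weights and degrees is governed by the number of weights and degrees in each submonoid of $\N$ (see \cite{BS} and \cite{GLY}). Counting conditions of Hall type also occur in the theory of complete intersection affine semigroups of Fischer, Morris and Shapiro \cite{FMS}. Our critical families are modelled on minimal unsatisfiable formulas, and the first step in their study is the argument of Tarsi's lemma (see \cite{AL}).

\subsection{Results and plan of the paper}

We prove the following cases of the conjecture (see Theorem \ref{main}). The general case remains open.

\medskip
\noindent{\bf Theorem.} {\it A cyclotomic numerical semigroup $S$ is a complete intersection in each of the following cases.
\begin{enumerate}
\item The denominator of (\ref{product}) has at most seven factors.
\item For some $b\geq1$, the series $H_S/(1-t^b)$ is the Hilbert series of a positively graded complete intersection $\C$-algebra.
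\item Whenever $\Phi_m$ divides $P_S$, the integer $m$ is a product of at most three distinct primes.
\end{enumerate}}
\medskip

In (1) the members of $A$ are not assumed to be minimal generators. If they are, (1) covers embedding dimension up to seven. In (3) the number of factors, their multiplicities and the total number of primes involved are arbitrary.

Section \ref{reminder} collects known facts. In section \ref{cyclo} we determine certain polynomial factors of $H_S$. In section \ref{matchings} we construct equations for $\C[S]$ from a matching between parts of $A$ and $B$. Section \ref{critical} is the core of the paper. We attach to any counterexample an order ideal of $S$, and we show that, after a normalization, this ideal contains at least five minimal generators and misses at least three. The theorem is deduced in section \ref{proof}, which ends with a question and an example.

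\section{A reminder on semigroup rings}\label{reminder}

Let $S$ be a numerical semigroup and $F=\max(\Z\setminus S)$ its Frobenius number. We write $n\preceq n'$, and say that $n$ is {\em below} $n'$, if $n'-n\in S$. An {\em order ideal} is a subset $V\subset S$ which contains every element of $S$ lying below an element of $V$.

Families of integers are indexed, so repeated values count separately. We denote by $\Sigma X$ the sum of a family $X$ and by $\langle X\rangle$ the monoid which it generates. Two series {\em agree on} $V$ if they have the same coefficient of $t^n$ for all $n\in V$.

Every series in $1+t\Z[[t]]$ is uniquely of the form $\prod_{d\geq1}(1-t^d)^{-g_d}$ with $g_d\in\Z$. We call the $g_d$ its {\em exponents}.

\begin{lemma}\label{local} {\rm (Compare \cite{CGHM}.)}
Such a series is supported in a submonoid of $\N$ if and only if its exponents are. Two such series supported in $S$ agree on an order ideal $V$ if and only if they have the same exponents at the nonzero elements of $V$.
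\end{lemma}
\textbf{Proof:} The coefficient of $t^n$ is $g_n$ plus a sum of terms indexed by the decompositions of $n$ into two or more positive integers with nonzero exponent. Both assertions follow by induction on $n$. $\Box$

\medskip
Let $\Gamma=\langle a_1,\dots,a_e\rangle$ be minimally generated by the $a_i$, and let $\C[y]=\C[y_1,\dots,y_e]$ with $\deg y_i=a_i$. The kernel $\mathfrak p$ of $\C[y]\rightarrow\C[\Gamma]$ has a minimal system of binomial generators. For $n\in\Gamma$ let $\Delta_n$ be the simplicial complex of subsets $X\subset\{a_1,\dots,a_e\}$ such that $n-\Sigma X\in\Gamma$. Then (see \cite{CM} and \cite{BH})
\begin{equation}\label{tor}
\mathrm{Tor}_i^{\C[y]}(\C[\Gamma],\C)_n\cong\tilde H_{i-1}(\Delta_n;\C).
\end{equation}

\begin{theorem}[Herzog \cite{Herzog}]\label{herzog}
Suppose that $e=3$ and that $\C[\Gamma]$ is not a complete intersection. Then $\mathfrak p$ is minimally generated by the maximal minors of a $2\times3$ matrix whose entries are positive powers of the variables. The degrees $b_1,b_2,b_3$ of these minors are multiples of $a_1,a_2,a_3$ respectively.
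\end{theorem}

We call $b_1,b_2,b_3$ the {\em Herzog degrees} of $\Gamma$. By the Hilbert--Burch theorem there are two minimal syzygies. Their degrees $s_1,s_2$ satisfy
\begin{equation}\label{hb}
s_k-b_i\in\Gamma\setminus\{0\},\qquad s_1+s_2=b_1+b_2+b_3,
\end{equation}
and $H_\Gamma\prod(1-t^{a_i})=1-t^{b_1}-t^{b_2}-t^{b_3}+t^{s_1}+t^{s_2}$.

We write $S=E\oplus T$ if each element of $S$ is uniquely the sum of an element of $E$ and an element of $T$. The next statement is a special case of Avramov's theorem on flat local homomorphisms \cite{Avramov}.

\begin{theorem}\label{flat}
Suppose that $S=E\oplus T$, where $T$ is a submonoid and $E\subset S$ is finite. Then $\C[S]$ is a complete intersection if and only if both $\C[T]$ and the fiber $\C[S]/(t^n\mid n\in T\setminus\{0\})$ are.
\end{theorem}

We say that a family $X$ can be {\em matched into} a family $Y$ if there is an injection $a\mapsto b(a)$ from $X$ to $Y$ with $a\preceq b(a)$. If $Y$ consists of elements of $S$, this implies $\Sigma Y-\Sigma X\in S$. We use Hall's marriage theorem and the following {\em augmentation property} (see \cite{EF}). If two subfamilies $X,X'$ of a family can be matched into $Y$ and $|X|<|X'|$, then so can $X\cup\{a\}$ for some $a\in X'\setminus X$.

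\section{Cyclotomic semigroups}\label{cyclo}

From now on $S\ne\N$ is cyclotomic, $H=H_S$, and $A$, $B$ are given by (\ref{product}). We denote the exponents of $H$ by $c_d$. Thus $c_d>0$ on $A$ and $c_d<0$ on $B$.

\subsection{Numerical data associated to the product}

The following facts are known (see \cite{CGM} and \cite{CGHM}).

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] The members of $A$ and $B$ belong to $S$, and each minimal generator occurs exactly once in $A$.
\item[(ii)] We have $|A|=|B|+1$. For $m>1$ the multiplicity of $\Phi_m$ in $P_S$ is the number of multiples of $m$ in $B$ minus the number of multiples of $m$ in $A$. In particular this difference is nonnegative.
\item[(iii)] We have $F=\Sigma B-\Sigma A$. For every integer $n$, exactly one of $n$ and $F-n$ belongs to $S$.
\end{enumerate}
\end{lemma}
\textbf{Proof:} Assertion (i) follows from Lemma \ref{local} and its proof. For (ii), compare the orders of both sides of (\ref{product}) at the roots of unity, using $P_S(1)=1$. For (iii), note that $P_S$ has degree $F+1$ and is palindromic. $\Box$

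\begin{lemma}\label{normalize}
There is a cyclotomic semigroup $S'$, with families $A'$ and $B'$, such that $|A'|=|A|$ and $A'$ is the set of minimal generators of $S'$. Moreover, $S'$ is a complete intersection if and only if $S$ is.
\end{lemma}
\textbf{Proof:} Suppose that $s\in A$ is not a minimal generator. Take a prime $p$ not dividing $s$ and put
\[
S'=pS+s\N=\{0,s,\dots,(p-1)s\}\oplus pS .
\]
Then $H_{S'}=H(t^p)(1-t^{ps})/(1-t^s)$. Hence $B'=pB$, and $A'$ is obtained from $pA$ by replacing one copy of $ps$ by $s$.

The element $s$ is a minimal generator of $S'$, being its least element prime to $p$. If $g$ is a minimal generator of $S$, then $pg$ is one of $S'$. Indeed, a decomposition of $pg$ would give either a decomposition of $g$ or $s\preceq g$. So the number of members of the denominator family which are not minimal generators has dropped by one. Theorem \ref{flat} applies, with fiber $\C[z]/(z^p)$, and we conclude by induction. $\Box$

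\subsection{Polynomial factors of the Poincar\'e series}

\begin{lemma}\label{support}
Let $Q$ be a finite product of factors $(1-t^d)^{\pm1}$ with $d\in S\setminus\{0\}$. If $Q$ is a polynomial of degree $\delta$, then it is supported in $\{n\in S\mid n\preceq\delta\}$.
\end{lemma}
\textbf{Proof:} The polynomial $Q$ is supported in $S$, and $Q(t)=\pm t^{\delta}Q(1/t)$. $\Box$

\begin{proposition}\label{factor}
Let $I$ and $J$ be finite families of nonzero elements of $S$, each member of $J$ lying in $I+S$. Put
\[
G=\frac{\prod_{b\in J}(1-t^b)}{\prod_{a\in I}(1-t^a)},\qquad \gamma=\Sigma J-\Sigma I .
\]
Suppose that $\gamma+a\in S$ for every $a\in I$ and that $H/G$ is a polynomial. Then
\[
H/G=\sum_{n\in S,\ n\preceq F-\gamma}t^n \qquad\mbox{and}\qquad |I|=|J|+1 .
\]
\end{proposition}
\textbf{Proof:} By Lemma \ref{local}, the polynomial $Q=H/G$ agrees with $H$ on the order ideal $V=S\setminus(I+S)$. Its degree is $F-\gamma$. For $a\in I$ we have $F-\gamma-a\notin S$, by Lemma \ref{basic} (iii). Therefore every element of $S$ below $F-\gamma$ belongs to $V$, and Lemma \ref{support} gives the formula. In particular $Q(1)>0$, so $G$ has a simple pole at $t=1$, as $H$ does. $\Box$

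\section{Matchings and complete intersections}\label{matchings}

For a subfamily $I\subset A$ we define
\[
N(I)=\{b\in B\mid a\preceq b\mbox{ for some }a\in I\},\qquad
J(I)=\{b\in B\mid b\in\langle I\rangle\},
\]
and $\gamma(I)=\Sigma N(I)-\Sigma I$. Note that $J(I)\subset N(I)$.

\begin{lemma}\label{block}
Let $I\subset A$ satisfy $|J(I)|=|I|-1$, and $|J(X)|\geq|X|$ for every proper subfamily $X\subset I$. If $\Sigma J(I)-\Sigma I\notin S$, then $S$ is a complete intersection.
\end{lemma}
\textbf{Proof:} Put $T=\langle I\rangle$, $m=\gcd I$ and $\delta=\Sigma J(I)-\Sigma I$. For each $b\in J(I)$ take a general polynomial $f_b\in\C[y_a\mid a\in I]$, homogeneous of degree $b$ for the weights $\deg y_a=a$. Let $R$ be the quotient by these polynomials.

Let $\emptyset\ne X\subset I$. On the coordinate torus $(\C^*)^X$, the $f_b$ with $b\in J(X)$ restrict to general members of linear systems without base points. Their common zeros there have dimension at most $|X|-|J(X)|$, and they form a union of one dimensional orbits of the weighted action of $\C^*$. Hence there are no such zeros if $X\ne I$. It follows that $R$ is a complete intersection of dimension one, in which every $y_a$ is a nonzero divisor.

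Let $h(n)=\dim R_n$. This function is bounded, it is positive exactly on $T$, and $h(n+a)\geq h(n)$ for $a\in I$. So it takes a constant value $\kappa$ on the large multiples of $m$, and the Hilbert series of $R$ is a polynomial plus $\kappa/(1-t^m)$. This series $G$ satisfies $G(t)=-t^{\delta}G(1/t)$. Comparing coefficients we get
\begin{equation}\label{reciprocity}
h(n)+h(\delta-n)=\kappa\qquad\mbox{for all }n\in m\Z .
\end{equation}
Since $\delta\notin S$, the case $n=0$ gives $\kappa=1$.

If $n\in S\cap m\Z$ were not in $T$, then (\ref{reciprocity}) would give $\delta-n\in T$, hence $\delta\in S$. Thus $S\cap m\Z=T$. The multiples of $m$ in $B$ are then the $|I|-1$ members of $J(I)$, while $A$ contains at least $|I|$ multiples of $m$. By Lemma \ref{basic} (ii) we have $m=1$, and so $S=T$.

Finally, let $(z_a)\in(\C^*)^I$ be a common zero of the $f_b$. The map $y_a\mapsto z_at^a$ is a graded surjection $R\rightarrow\C[S]$. It is an isomorphism because $h\leq1$. $\Box$

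\begin{lemma}\label{matching}
Let $I\subset A$ satisfy $|N(I)|=|I|-1$ and $\gamma(I)\notin S$. If some subfamily of $I$ with $|I|-1$ members can be matched into $N(I)$, then $S$ is a complete intersection.
\end{lemma}
\textbf{Proof:} Call $I'\subset I$ {\em admissible} if $I\setminus I'$ can be matched into $N(I)\setminus J(I')$. The family $I$ is admissible. Let $I'$ be a minimal admissible subfamily and put $Y=N(I)\setminus J(I')$.

By hypothesis, some subfamily of $I$ with $|Y|$ members can be matched into $Y$. If $|I\setminus I'|<|Y|$, the augmentation property gives $a\in I'$ such that $I'\setminus\{a\}$ is admissible, which is impossible. Hence $|I\setminus I'|=|Y|$, that is, $|J(I')|=|I'|-1$. Moreover,
\[
\gamma(I)=\bigl(\Sigma J(I')-\Sigma I'\bigr)+\bigl(\Sigma Y-\Sigma(I\setminus I')\bigr).
\]
The second term belongs to $S$, so the first one does not.

Suppose that $|X|-|J(X)|\geq1$ for some proper subfamily $X\subset I'$, and choose $X$ with this difference as large as possible. For every $X'\subset I'\setminus X$ we get $|J(X\cup X')\setminus J(X)|\geq|X'|$. Each member of $J(X\cup X')\setminus J(X)$ lies above a member of $X'$. By Hall's theorem, $I'\setminus X$ can be matched into $J(I')\setminus J(X)$. Then $X$ is admissible, a contradiction. Therefore Lemma \ref{block} applies to $I'$. $\Box$

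\section{Critical families}\label{critical}

We have $\gamma(\emptyset)=0\in S$ and $\gamma(A)=F\notin S$.

\begin{definition}
A subfamily $I\subset A$ is {\em critical} if it is minimal among those with $\gamma(I)\notin S$.
\end{definition}

To a critical family $I$ we attach the order ideal $V=S\setminus(I+S)$, the families $A_V=A\setminus I$ and $B_V=B\setminus N(I)$, and
\[
H_V=\frac{\prod_{b\in B_V}(1-t^b)}{\prod_{a\in A_V}(1-t^a)},\qquad
\delta_V=\Sigma B_V-\Sigma A_V=F-\gamma(I).
\]
The members of $B_V$ are those of $B$ which lie in $V$. By Lemma \ref{local}, $H_V$ agrees with $H$ on $V$.

\begin{proposition}\label{structure}
Suppose that $S$ is not a complete intersection, and let $I$ be critical. Then:
\begin{enumerate}
\item[(i)] $|I|\geq|N(I)|+2\geq3$ and $|B_V|\geq|A_V|+1$;
\item[(ii)] $\delta_V\in V$;
\item[(iii)] $H_V$ is not a polynomial.
\end{enumerate}
\end{proposition}
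\textbf{Proof:} Let $X\subset I$ maximize $|X|-|N(X)|$. By Hall's theorem, $I\setminus X$ can be matched into $N(I)\setminus N(X)$. Hence $\gamma(I)-\gamma(X)\in S$, so $\gamma(X)\notin S$ and $X=I$. Thus the maximum $r=|I|-|N(I)|$ is attained only at $I$. Comparing with the empty family gives $r\geq1$.

If $r=1$, every proper subfamily of $I$ can be matched into $N(I)$, and Lemma \ref{matching} contradicts our hypothesis. Hence $r\geq2$. Each $a\in I$ divides a member of $B$ by Lemma \ref{basic} (ii), so $N(I)\neq\emptyset$. As $|B_V|=|A_V|+r-1$, this proves (i).

For $a\in I$ we have
\[
\gamma(I)+a=\gamma(I\setminus\{a\})+\Sigma\bigl(N(I)\setminus N(I\setminus\{a\})\bigr)\in S .
\]
By Lemma \ref{basic} (iii) we get $\delta_V\in S$ and $\delta_V-a\notin S$, which is (ii). If $H_V$ were a polynomial, Proposition \ref{factor} applied to $I$ and $N(I)$ would give $r=1$. $\Box$

\subsection{The generators outside a critical family}

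In this subsection we assume that $A$ is the set of minimal generators of $S$. Thus $c_d\leq0$ unless $d$ is a minimal generator. For $X\subset A$ we denote by $V_X$ the order ideal of the elements of $S$ which lie above no member of $A\setminus X$. It is contained in $\langle X\rangle$. By Lemma \ref{local}, the series $H$ and $H_{\langle X\rangle}$ have the same exponents on $V_X$.

\begin{lemma}\label{three}
Let $X\subset A$ with $|X|\leq3$. Then at most $|X|$ members of $B$ lie in $V_X$. If $\langle X\rangle$ is not a complete intersection, these members are exactly the Herzog degrees of $\langle X\rangle$ which lie in $V_X$, with the same multiplicities.
\end{lemma}
\textbf{Proof:} The statement is clear if $\langle X\rangle$ is a complete intersection. Otherwise $X=\{a_1,a_2,a_3\}$, and we use the notation of Theorem \ref{herzog}. Put
\begin{equation}\label{box}
Q=\prod_{i=1}^3\frac{1-t^{b_i}}{1-t^{a_i}} .
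\end{equation}
Then
\[
\frac{H_{\langle X\rangle}}{Q}=1+\frac{t^{s_1}+t^{s_2}-\sum_{i<j}t^{b_i+b_j}+t^{b_1+b_2+b_3}}{\prod_i(1-t^{b_i})} .
\]
By (\ref{hb}), each $b_i+b_j$ with $i\ne j$ lies strictly above $s_1$ and $s_2$. If $V_X$ contained $s_1$ or $s_2$, the smaller of those which it contains would have a positive exponent in $H$. This is impossible, since it is not a minimal generator. Hence $H_{\langle X\rangle}$ and $Q$ have the same exponents on $V_X$. $\Box$

\medskip
The next lemma produces a syzygy in a prescribed degree.

\begin{lemma}\label{cycle}
Let $\Gamma$ be minimally generated by $a_1,\dots,a_4$. Let $f_1,\dots,f_5$ belong to a minimal binomial system of generators of $\mathfrak p$, and suppose that any three of them together involve all four variables. Put $\delta=\sum\deg f_j-\sum a_i$. Then $\delta\in\Gamma$, and there is a homogeneous relation $\sum g_jf_j=0$ of degree $\delta$ in which some $g_j$ does not vanish at $\mathbf 1=(1,1,1,1)$.
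\end{lemma}
\textbf{Proof:} Write $f_j=y^{u_j}-y^{v_j}$ and $\lambda_j=v_j-u_j$. The $\lambda_j$ lie in the lattice of relations among the $a_i$, which has rank three. By minimality they are primitive and no two are proportional. The rational subspace
\[
L=\Bigl\{\theta\in\R^5 \Bigm| \sum\theta_j\lambda_j=0\Bigr\}
\]
has dimension at least two, and its projection to any three coordinates is injective. So only countably many points of $L$ have three or more integral coordinates. Fix $0\ne k\in L\cap\Z^5$, and a line in $L$ of direction $k$ which avoids these points.

For $\theta$ on this line, let $\{\theta_j\}$ be the fractional part of $\theta_j$ and put
\[
\mu(\theta)=\sum_{j=1}^5\bigl((1-\{\theta_j\})u_j+\{\theta_j\}v_j\bigr)-\mathbf 1
=\sum_{j=1}^5\bigl(u_j-\lfloor\theta_j\rfloor\lambda_j\bigr)-\mathbf 1 .
\]
The second expression shows that $\mu(\theta)$ is an integral vector of degree $\delta$. At least three of the $\theta_j$ are not integers, so the first sum has positive entries. Hence $\mu(\theta)\in\N^4$, and $\delta\in\Gamma$.

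Now move along the line from a general point $\theta$ to $\theta+k$. The vector $\mu$ changes only when some $\theta_j$ crosses an integer. If it crosses upwards, the $j$-th term of the first sum jumps from $v_j$ to $u_j$. Let $w+\mathbf 1$ be the sum of the other four terms at that moment. This vector is integral. It has positive entries, since three of the other coordinates are not integers. Thus $w\in\N^4$, and the crossing adds $y^wf_j$ to the monomial $y^{\mu}$. A downward crossing subtracts a term of this form. If two coordinates cross together, we perform the two jumps one after the other, and the same argument applies.

Since $\mu(\theta+k)=\mu(\theta)$, these changes add up to zero. We obtain a relation $\sum g_jf_j=0$ of degree $\delta$, with $g_j(\mathbf 1)=k_j$. $\Box$

\begin{proposition}\label{five}
Suppose that $A$ is the set of minimal generators and that $S$ is not a complete intersection. Then $|A_V|\geq5$ for every critical family $I$.
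\end{proposition}
\textbf{Proof:} We have $V=V_{A_V}$. Lemma \ref{three} and Proposition \ref{structure} (i) exclude $|A_V|\leq3$. Suppose that $A_V=\{a_1,a_2,a_3,a_4\}$, so that $|B_V|\geq5$, and put $\Gamma=\langle A_V\rangle$. The orders defined by $S$ and by $\Gamma$ coincide on $V$.

\smallskip
{\em Step 1. There is no three element subset $X\subset A_V$ such that $\langle X\rangle$ is not a complete intersection and its three Herzog degrees form a subfamily of $B_V$.}

Suppose that $X=\{a_1,a_2,a_3\}$ is such a subset, and let $B'$ consist of the other members of $B_V$. Then $|B'|\geq2$, and by Lemma \ref{three} each member of $B'$ lies above $a_4$. The product $Q$ in (\ref{box}) is a polynomial, of degree $\delta'$ say. It agrees on $V$ with
\[
\frac{(1-t^{a_4})H}{\prod_{b\in B'}(1-t^b)} .
\]
The numerator has nonnegative coefficients and constant term $1$. Fix $b\in B'$. Then the coefficient of $t^{jb}$ in $Q$ is positive whenever $jb\in V$.

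We have $\delta_V=\delta'+\Sigma B'-a_4\succeq\delta'+b$. If $j\geq0$ and $jb\preceq\delta'$, then $(j+1)b\preceq\delta_V$, so $(j+1)b\in V$ by Proposition \ref{structure} (ii). Lemma \ref{support} now gives $(j+1)b\preceq\delta'$. Starting from $j=0$, we find that every positive multiple of $b$ lies below $\delta'$, which is absurd.

\smallskip
Choose a minimal binomial system of generators of the ideal $\mathfrak p$ of $\Gamma$. Let $f=(f_1,\dots,f_l)$ consist of those whose degree lies in $V$, and denote the Koszul homology of $f$ by $\mathcal H_i$. For $n\in V$ we have $(f)_n=\mathfrak p_n$, so $\dim(\mathcal H_0)_n=1$. The alternating sum of the Hilbert series of the $\mathcal H_i$ is
\[
G=\frac{\prod_{j=1}^l(1-t^{\deg f_j})}{\prod_{i=1}^4(1-t^{a_i})} .
\]

{\em Step 2. We have $(\mathcal H_1)_n=0$ for every $n\in V$.}

Otherwise let $s\in V$ be minimal for $\preceq$ with $(\mathcal H_1)_s\ne0$. Consider the long exact sequences obtained by adding the $f_j$ one at a time. By descending induction and Nakayama's lemma, the first Koszul homology of every initial part of $f$ vanishes in the degrees strictly below $s$. By ascending induction it follows that $(\mathcal H_i)_n=0$ for $i\geq2$ and $n\preceq s$. Therefore $G$ agrees with $H$ strictly below $s$, and
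\begin{equation}\label{drop}
\mbox{the coefficient of $t^s$ in $G$ is }\ 1-\dim(\mathcal H_1)_s<1 .
\end{equation}
The exponent of $G$ at $s$ is thus smaller than $c_s\leq0$. So some $f_j$ has degree $s$, and $\Delta_s$ is disconnected by (\ref{tor}). By the minimality of $s$, a nonzero class in $(\mathcal H_1)_s$ is represented by a minimal syzygy of $\mathfrak p$. Hence $\tilde H_1(\Delta_s;\C)\neq0$ as well.

A disconnected complex on at most four vertices with nonzero first homology consists of the boundary of a triangle and an isolated vertex. Let $X=\{a_1,a_2,a_3\}$ be the triangle and $T=\langle X\rangle$. Then $s$ is a multiple of $a_4$. Each element of $S$ strictly below $s$ either belongs to $V_X$ or is a multiple of $a_4$ with no other factorization. The complex attached to $s$ by the monoid $T$ is the boundary of the triangle.

If $T$ is not a complete intersection, then $s$ is one of its syzygy degrees $s_1,s_2$, by (\ref{tor}). Its Herzog degrees then lie in $V_X$ by (\ref{hb}), and in $B_V$ by Lemma \ref{three}. This contradicts Step 1.

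If $T$ is a complete intersection, the exponent of $H_T$ at $s$ is zero, since $s$ is neither a generator nor the degree of a minimal relation of $T$. Exactly one $f_j$ has degree $s$, because $\Delta_s$ has two components. It follows that $G$ and
\[
H_T\,\frac{1-t^s}{1-t^{a_4}}
\]
have the same exponents at all nonzero elements below $s$, including $s$. The coefficient of $t^s$ in the latter series is $1$, as $s-ja_4\notin T$ for $0<ja_4<s$. This contradicts (\ref{drop}), and Step 2 is proved.

\smallskip
{\em Step 3. Conclusion.}

By Step 2 and the same exact sequences, all the $\mathcal H_i$ with $i\geq1$ vanish in the degrees belonging to $V$. Hence $G$ agrees with $H$ on $V$. By Lemma \ref{local} the degrees of the $f_j$ form the family $B_V$, and in particular $l\geq5$.

Three of the $f_j$ which together missed a variable would be minimal relations of the monoid generated by the other three $a_i$. Their degrees would be its Herzog degrees, contrary to Step 1. So Lemma \ref{cycle} applies to $f_1,\dots,f_5$. It gives a relation of degree $\delta\in\Gamma$ with $\delta\preceq\delta_V$, hence $\delta\in V$. The coefficients of a Koszul boundary belong to $\mathfrak p$ and vanish at $\mathbf 1$. Therefore $(\mathcal H_1)_\delta\ne0$, which contradicts Step 2. $\Box$

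\section{Recognizing complete intersections from the Poincar\'e series}\label{proof}

\begin{theorem}\label{main}
A cyclotomic numerical semigroup $S$ is a complete intersection in each of the following cases.
\begin{enumerate}
\item $|A|\leq7$.
\item $\sum_{d\in T\setminus\{0\}}c_d\leq2$ for every submonoid $T\subset\N$. This holds if $H_S/(1-t^b)$ is the Hilbert series of a positively graded complete intersection $\C$-algebra, for some $b\geq1$.
\item Whenever $\Phi_m$ divides $P_S$, the integer $m$ is a product of at most three distinct primes.
\end{enumerate}
\end{theorem}

The last case rests on the following lemma.

\begin{lemma}\label{ternary}
Suppose that $S\ne\N$ satisfies condition (3) and that $A$ contains no prime number. Then there are distinct primes $p,q,r$ such that $T=\langle pr,qr\rangle$ is contained in $S$ and $H/H_T$ is a polynomial.
\end{lemma}
\textbf{Proof:} Every member of $A$ or $B$ divides an integer $m$ with $\Phi_m\mid P_S$, so it is a product of at most three distinct primes. Each $a\in A$ properly divides at least $c_a$ members of $B$, by Lemma \ref{basic} (ii). Hence $a$ is a product of exactly two primes. Since $|A|>|B|$, two different values in $A$ divide the same member of $B$. We write these values as $pr$ and $qr$, and this member as $M=pqr$. By Lemma \ref{basic} (ii), $\Phi_M$ divides $P_S$. For $T=\langle pr,qr\rangle$ we have
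\[
H_T=\frac{1-t^M}{(1-t^{pr})(1-t^{qr})}=\frac{\Phi_{pq}\Phi_M}{1-t^r} .
\]
If $pq\notin S$, then $A$ contains no multiple of $pq$. So $\Phi_{pq}$ divides $P_S$, and we are done.

Suppose that $pq\in S$. The only zeros of
\[
G=\frac{1-t^M}{(1-t^{pq})(1-t^{pr})(1-t^{qr})}
\]
are simple zeros at the roots of $\Phi_M$, and $G$ has a pole at $t=1$. So $Q=H/G$ is a polynomial. The conclusion $|I|=|J|+1$ of Proposition \ref{factor} fails for $G$. Hence, after permuting the three primes, we have $M-pr-qr\notin S$. The semigroup $\langle p,q\rangle$ is symmetric, so every $n\in r\Z\setminus T$ satisfies $M-pr-qr-n\in T$. It follows that $S\cap r\Z=T$.

Consider the polynomial
\[
K=(1-t^{pr})(1-t^{qr})H=Q\,\frac{1-t^M}{1-t^{pq}} .
\]
Its class modulo $1-t^M$ is invariant under multiplication by $t^{pq}$. The sum of its terms with exponent divisible by $r$ is $(1-t^{pr})(1-t^{qr})H_T=1-t^M$, whose class is zero. As $pq$ is prime to $r$, the whole class of $K$ is zero. Thus $H/H_T=K/(1-t^M)$ is a polynomial. $\Box$

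\medskip
\textbf{Proof of Theorem \ref{main}:} We may suppose that $S\neq\N$.

\smallskip
(1) By Lemma \ref{normalize} we may assume that $A$ is the set of minimal generators. If $S$ is not a complete intersection, take a critical family $I$. Propositions \ref{structure} and \ref{five} give $|A|=|I|+|A_V|\geq3+5$.

\smallskip
(2) Suppose first that $H/(1-t^b)$ is the Hilbert series of a graded complete intersection, which necessarily has dimension two. Given $T$, set to zero the variables whose weight is not in $T$. The equations whose degree is not in $T$ then vanish. Hence the number of weights in $T$ exceeds the number of degrees in $T$ by at most two. Multiplication by $1-t^b$ only lowers an exponent, so the inequality in (2) holds.

Now assume this inequality. It gives $|X|-|J(X)|\leq2$ for every $X\subset A$. Suppose that $S$ is not a complete intersection and let $I$ be critical. As $J(I)\subset N(I)$, Proposition \ref{structure} (i) gives $|N(I)|=|I|-2$. For $m\geq1$ let $X$ consist of the multiples of $m$ in $A_V$. Then
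\[
|J(I\cup X)|\geq|I|+|X|-2=|N(I)|+|X| .
\]
So at least $|X|$ members of $B_V$ belong to $\langle I\cup X\rangle$. They lie above no member of $I$, hence they belong to $\langle X\rangle\subset m\Z$. Thus $H_V$ has no pole at the roots of unity of order $m$. This holds for every $m$, so $H_V$ is a polynomial, contrary to Proposition \ref{structure} (iii).

\smallskip
(3) We argue by induction on $\deg P_S$.

Suppose that $A$ contains a prime $p$. Then $\Phi_{pm}$ divides $P_S$ for some $m$ prime to $p$, and $m>1$ because $P_S(1)=1$. For $0\leq j<p$ let $w_j$ be the least element of $S$ congruent to $j$ modulo $p$, so that $(1-t^p)H=\sum t^{w_j}$. If $\zeta$ and $\eta$ are primitive roots of unity of orders $p$ and $m$, then $\sum_j\eta^{w_j}\zeta^j=0$. As $\Phi_p$ is irreducible over $\Q(\eta)$, all the $\eta^{w_j}$ are equal to $\eta^{w_0}=1$. Thus $m$ divides every $w_j$. For $S'=\{n\in\N\mid mn\in S\}$ this gives
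\[
S=\{0,p,\dots,(m-1)p\}\oplus mS',\qquad P_S(t)=P_{S'}(t^m)\,P_{\langle p,m\rangle}(t).
\]
The roots of $P_{S'}$ are powers of roots of $P_S$. So $S'$ satisfies (3), and it is a complete intersection by induction. So is $S$ by Theorem \ref{flat}, the fiber being $\C[z]/(z^m)$.

If $A$ contains no prime, take $T=\langle pr,qr\rangle$ as in Lemma \ref{ternary}. Proposition \ref{factor} applies to $G=H_T$, since $pqr-pr$ and $pqr-qr$ belong to $S$. Therefore $S=E\oplus T$ for a finite set $E$. Evaluating $H/H_T$ at $t=1$ gives $|E|=r$, so $E$ is a complete system of residues modulo $r$. The semigroup
\[
S'=S+r\N=E\oplus r\N
\]
has polynomial $P_S/(\Phi_{pq}\Phi_{pqr})$, and it is a complete intersection by induction. The fibers $\C[S]/(t^{pr},t^{qr})$ and $\C[S']/(t^r)$ are isomorphic. Indeed, both have the basis $(t^n)_{n\in E}$, where $t^nt^{n'}$ is $t^{n+n'}$ if $n+n'\in E$ and is zero otherwise. Since $\C[T]$ is a hypersurface, Theorem \ref{flat} shows that $S$ is a complete intersection. $\Box$

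\medskip
By Lemma \ref{normalize} and Proposition \ref{structure}, a negative answer to the following question would prove the whole conjecture.

\medskip
{\bf Question.} Let $S$ be cyclotomic, with $A$ equal to its set of minimal generators. Can there be a subset $X\subset A$ such that the family $Y$ of members of $B$ lying in $V_X$ satisfies $|Y|>|X|$ and $\Sigma Y-\Sigma X\in V_X$? The proof of Proposition \ref{five} excludes $|X|\leq4$.

\subsection{Example}\label{example}

The configuration met in Step 2 does occur in semigroups which are not cyclotomic. For $T=\langle3,4,5\rangle$ the Herzog degrees are $9,8,10$ and the syzygy degrees are $13,14$. The construction of Lemma \ref{normalize}, with $s=13$ and $p=2$, gives $S=\langle6,8,10,13\rangle$ and
\[
H_S\equiv\frac{(1-t^{16})(1-t^{18})(1-t^{20})}{(1-t^6)(1-t^8)(1-t^{10})(1-t^{13})}\pmod{t^{28}} .
\]
The factorizations of $26$ are
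\[
3\cdot6+8=2\cdot8+10=6+2\cdot10=2\cdot13 .
\]
So $\Delta_{26}$ is the boundary of a triangle together with an isolated vertex. There is a minimal relation of degree $26$, and yet the exponent of $H_S$ at $26$ is zero. Hence this cancellation cannot be excluded by looking only at the elements below the degree where it happens. It is the condition $\delta_V\in V$ which excludes it in Step 1.

\end{document}
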